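\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ddc}{dd^c}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\NN}{\mathcal N}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\Re}{\operatorname{Re}}
\title[Generic degeneration of weak K\"ahler geodesics]{Generic Degeneration and $C^2$ Positivity along Weak K\"ahler Geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
On every compact K\"ahler manifold, we realize every possible degenerate pair of space-time and fiber ranks along a weak geodesic with smooth K\"ahler endpoints. The examples include fiber zeros of any positive even order at which the space-time form has maximal rank, and complete vanishing of both forms near a fixed point for all times $0<t<1$. We then show that degeneration is generic: it occurs for a set of endpoint pairs that is open in $C^0$ and dense in $C^{1,\alpha}$ for every $\alpha<1$. Density fails in $C^2$. Finally, we prove that a geodesic of class $C^2$ with K\"ahler endpoints is K\"ahler at all times, so no degenerate example can be globally smooth. The last two results rest on Schwarz lemmas along the kernel of the space-time form.
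\end{abstract}
\maketitle

\section{Introduction and main results}

Recent examples show that a weak geodesic joining two smooth K\"ahler metrics can pass through degenerate forms. They use specially designed endpoints, and they are known to be smooth only on part of space-time. We determine which ranks can occur, show that degeneration is the typical behavior, and prove that it is incompatible with global $C^2$ regularity.

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n\ge1$. Put $\ddc=\ii\partial\bar\partial$ and $\HH_\omega=\{u\in C^\infty(X,\mathbb R):\omega+\ddc u>0\}$. We regard functions on $X\times[0,1]$ as functions on $X\times\overline S$ independent of $s$, where $S=\{\zeta=t+\ii s:0<t<1\}$, and we omit pullbacks from the notation. A \emph{subgeodesic} is a continuous function on $X\times[0,1]$ that is $\omega$-plurisubharmonic on $X\times S$. The weak geodesic $U(x,t)=u_t(x)$ joining $u_0,u_1\in\HH_\omega$ is the largest subgeodesic with boundary values at most $u_0,u_1$. It attains these values and satisfies
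\begin{equation}\label{eq:hcma}
 \Omega_U:=\omega+\ddc U\ge0,\qquad \Omega_U^{n+1}=0;
\end{equation}
see \cite{chen} and \cite[Lemma~2.1]{darvas-survey}. It is of class $C^{1,1}$ on $X\times[0,1]$ \cite[Theorem~1.1]{ctw}. As in \cite{guo-sheng}, $\Omega_U$ is the \emph{total form} and $\omega_t=\omega+\ddc_Xu_t$ is the \emph{fiber form}. We say that $U$ is \emph{uniformly positive} on an interval $J$ if there is $c>0$ such that $\omega_t\ge c\,\omega$ as currents for all $t\in J$.

Darvas \cite[Question~2.3]{darvas-survey} records the question whether $U$ is always uniformly positive on $[0,1]$. Xiao and Yao \cite[Theorem~A]{xiao-yao} answer it negatively on every $X$. For each $\varepsilon>0$, their geodesic has total and fiber rank $n-1$ on $N_\varepsilon\times[\varepsilon,1-\varepsilon]$ for some open set $N_\varepsilon$. Guo and Sheng \cite[Theorem~1.1]{guo-sheng} construct fiber zeros on $\mathbb P^1$, for $1/4\le t\le3/4$, near which the total form is smooth and of maximal rank. They also treat Riemann surfaces and products with a Riemann surface factor, for $3/8<t<5/8$.

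At a smooth point the total rank is at most $n$, and restriction to the fiber lowers it by at most one. The degenerate pairs (total rank, fiber rank) allowed by linear algebra are therefore $(k,k)$ with $0\le k<n$ and $(k,k-1)$ with $1\le k\le n$. All of them occur on every $X$.

\begin{theorem}\label{thm:ranks}
Let $p\in X$. In each of the following cases there are $u_0,u_1\in\HH_\omega$, supported in any prescribed neighborhood of $p$, holomorphic coordinates $z$ centered at $p$, and a constant $c>0$ for which the weak geodesic has the stated form.
\begin{enumerate}
\item[(a)] Let $0\le k<n$. Then $U$ is smooth on a neighborhood of $\{p\}\times(0,1)$, and there
\[
 \Omega_U=c\,\ddc\bigl(|z_1|^2+\dots+|z_k|^2\bigr).
\]
For $k=0$, the total and fiber forms vanish identically on this neighborhood.
\item[(b)] Let $1\le k\le n$, $m\ge2$ and $0<\varepsilon<1/2$. Then $U$ is smooth on a neighborhood of $\{p\}\times[\varepsilon,1-\varepsilon]$, and there
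\[
 \Omega_U=c\,\ddc\bigl(e^t|z_1^m-1|^2+|z_2|^2+\dots+|z_k|^2\bigr).
\]
The total rank is $k$ throughout. The fiber rank is $k-1$ on $\{z_1=0\}$, where the $z_1\bar z_1$ coefficient $cm^2e^t|z_1|^{2m-2}$ vanishes to order $2m-2$.
\end{enumerate}
\end{theorem}

The case $k=n$ of (b) turns out to be stable under uniform perturbation of the endpoints. Since it can be inserted near any pair, degeneration is generic.

\begin{theorem}\label{thm:generic}
For every $\varepsilon\in(0,1)$ there is a set $\mathcal D_\varepsilon\subset\HH_\omega\times\HH_\omega$, open in the $C^0$ topology and dense in the $C^{1,\alpha}$ topology for every $\alpha<1$, with the following property. The weak geodesic joining a pair in $\mathcal D_\varepsilon$ is not uniformly positive on any interval of length $\varepsilon$.
\end{theorem}

Density in $C^2$ is false: Hu \cite[Theorem~1.2]{hu} proves that $\omega_t\ge\omega/2$ whenever both endpoints are sufficiently small in $C^2$.

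The strongest conceivable version of the example in \cite{guo-sheng} would be a degenerate geodesic that is smooth everywhere. No such geodesic exists. In fact Darvas's question has a positive answer as soon as $C^{1,1}$ is improved to $C^2$.

\begin{theorem}\label{thm:positivity}
Let $0\le a<b\le1$. If the weak geodesic is of class $C^2$ on $X\times[a,b]$ and $\omega_a,\omega_b>0$, then $\omega_t>0$ for all $t\in[a,b]$. In particular, a weak geodesic of class $C^2$ on $X\times[0,1]$ is uniformly positive on $[0,1]$.
\end{theorem}

No assumption is made on the rank of the total form. This settles the maximal rank question for geodesics, raised in \cite{guan-phong}, in the class of $C^2$ solutions.

\subsection*{Construction and relation to earlier work}
Theorem~\ref{thm:ranks} combines two one-dimensional factors. The branched factor is a planar version of the construction of Guo and Sheng, including their nonnegative correction and their comparison along null curves. The collapsed factor uses common contact arcs and harmonic measure. That idea, and the insertion of a local example into a coordinate ball, are due to Xiao and Yao; complete degeneration over a disk was found earlier by Ross and Witt Nystr\"om \cite{ross-maximal}. We place the contact arc in the interior of the collapsed region and use holomorphic strips to combine any number of factors.

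Theorem~\ref{thm:generic} follows from a bound for the slope of the kernel of $\Omega_U$. The bound holds for uniformly positive geodesics but does not depend on the positivity constant. Bounded leaf vector fields appear in the work of Chen and Tian \cite{chen-tian}. Here the geodesic is only $C^{1,1}$, and we use a Sobolev estimate in place of a foliation.

For Theorem~\ref{thm:positivity} we construct the Monge--Amp\`ere foliation of Bedford and Kalka \cite{bedford-kalka} for $C^2$ solutions; see \cite{kruzhilin} for low regularity in two variables. The construction uses attached disks as in \cite{lempert,donaldson} and supporting pluriharmonic functions as in \cite{yao}. The leafwise inequalities for the volume form go back to Bedford and Burns \cite{bedford-burns,burns}, and were applied to smooth geodesics by Berndtsson \cite{berndtsson}. We combine them with a continuity argument in the value of $\partial_tU$.

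Sections~\ref{sec:models} and~\ref{sec:insertion} prove Theorem~\ref{thm:ranks}. Sections~\ref{sec:stability} and~\ref{sec:positivity} prove Theorems~\ref{thm:generic} and~\ref{thm:positivity}. Section~\ref{sec:consequences} gives consequences, and Section~\ref{sec:discussion} states what remains open.

\section{The local models}\label{sec:models}

On domains in $\CC^n$, subgeodesics are taken with zero background form. A \emph{model} consists of a smooth subgeodesic $V$ on $\CC^n\times[0,1]$, smooth strictly plurisubharmonic functions $\phi_j\ge V(\cdot,j)$ on $\CC^n$ for $j=0,1$, a ball $B$ centered at $0$, and an open set $\RR\subset B\times(0,1)$ such that
\begin{equation}\label{eq:model}
 W\le V\text{ on }\RR\quad\text{for every subgeodesic $W$ on $B\times[0,1]$ with }W(\cdot,j)\le\phi_j .
\end{equation}
Write $\Delta=\{z\in\CC:|z|<2\}$.

\subsection{The branched factor}

\begin{lemma}\label{lem:branched}
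Let $F(z)=z^m-1$ with $m\ge2$, and let $0<\varepsilon<1/2$. There is a model with $n=1$, $B=\Delta$ and $V=e^t|F|^2$ whose region $\RR_{\mathrm{br}}$ contains $\{0\}\times[\varepsilon,1-\varepsilon]$.
\end{lemma}

\begin{proof}
The function $V=|e^{\zeta/2}F|^2$ is plurisubharmonic. Choose a cutoff $\chi\ge0$, equal to one near $0$ and supported in a disk on which $\bigl|\log|F|^2\bigr|<\varepsilon/2$. Since $F'$ vanishes only at $0$, the functions $\phi_j=e^j|F|^2+\delta\chi|z|^2$ are strictly subharmonic for small $\delta>0$. Set
\[
 \RR_{\mathrm{br}}=\{(z,t):0<t<1,\ \varepsilon/2<t+\log|F(z)|^2<1-\varepsilon/2\}.
\]
Fix $(z_0,t_0)\in\RR_{\mathrm{br}}$, and put $c=t_0+\log|F(z_0)|^2$ and $\theta=c-\log|F|^2$. The open set $L=\{0<\theta<1\}$ contains $z_0$ and is relatively compact in $\Delta$. On $L$, the function $\theta$ is locally the real part of a holomorphic function. Hence $W(z,\theta(z))$ is subharmonic there for every $W$ as in \eqref{eq:model}. On $\partial L$ we have $\log|F|^2\in\{c,c-1\}$, so $\chi=0$ and $W(z,\theta(z))\le e^\theta|F|^2=e^c$. The maximum principle gives $W(z_0,t_0)\le e^c=V(z_0,t_0)$.
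\end{proof}

\subsection{The collapsed factor}

\begin{lemma}\label{lem:arc}
For every smooth embedded compact arc $K\subset\CC$, there is a smooth strictly subharmonic function $\psi\ge0$ on $\CC$ that vanishes on $K$.
\end{lemma}

\begin{proof}
Let $d\ge0$ be smooth, compactly supported, and equal near $K$ to the squared distance to a slightly longer arc. Then $d=0$ on $K$, and $d$ is strictly subharmonic on a neighborhood $N$ of $K$. Choose a smooth function $\sigma$ that vanishes on $(-\infty,1]$ and has $\sigma',\sigma''>0$ on $(1,\infty)$.

For $x\notin K$, Runge's theorem gives a polynomial $q$ with $|q|<1$ on $K$, $|q(x)|>1$ and $q'(x)\ne0$. The subharmonic function $\sigma(|q|^2)$ vanishes on $K$ and is strictly subharmonic near $x$. The choice $q=z/R$, with $R$ large, works for all $|x|>R$. By compactness, a finite sum $\Sigma$ of such functions is strictly subharmonic on $\CC\setminus N$. Take $\psi=d+C\Sigma$ with $C$ large.
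\end{proof}

Choose a smoothly bounded convex domain $D^+\Subset\Delta$ in the upper half-plane whose boundary contains $\ii$ and meets $\mathbb R$ exactly in $I=[-1,1]$. Write $\partial D^+=I\cup\Gamma_0\cup\Gamma_1$, where $\Gamma_0$ joins $-1$ to $\ii$ and $\Gamma_1$ joins $1$ to $\ii$. The sets
\[
 K_j=\Gamma_j\cup I\cup(-\Gamma_j)\qquad(j=0,1)
\]
are smooth embedded arcs, invariant under $z\mapsto-z$. Let $\psi_j$ be the function given by Lemma~\ref{lem:arc} for $K_j$.

\begin{lemma}\label{lem:strips}
There is an open set $\RR_{\mathrm{col}}\subset\Delta\times(0,1)$ containing $\{0\}\times(0,1)$ with the following property. For each $(z_0,t_0)\in\RR_{\mathrm{col}}$ there is a uniformly continuous map $f$ from $\overline S$ into a compact subset of $\Delta$, holomorphic on $S$, such that
\[
 f(t_0)=z_0,\qquad f(j+\ii\,\mathbb R)\subset K_j\quad(j=0,1).
\]
\end{lemma}

\begin{proof}
Let $\gamma(z)$ be the harmonic measure of $\Gamma_0\cup\Gamma_1$ in $D^+$. Extend it by zero on $(-1,1)$ and by $\gamma(-z)=\gamma(z)$. This gives a continuous function on the open set $D=D^+\cup(-1,1)\cup(-D^+)$. Put
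\[
 \RR_{\mathrm{col}}=\{(z,t):z\in D,\ \gamma(z)<t<1-\gamma(z)\}.
\]
If $z_0\in(-1,1)$, take $f$ constant. By symmetry, it remains to treat $z_0\in D^+$. For $x\in I$, let $h(x)$ be the harmonic measure at $z_0$ of the boundary arc $[x,1]\cup\Gamma_1$. Then $h$ is continuous, $h(1)\le\gamma(z_0)$ and $h(-1)\ge1-\gamma(z_0)$. Choose $x$ with $h(x)=t_0$.

Let $f:S\to D^+$ be a conformal map taking the line $t=1$ to this arc and the line $t=0$ to the complementary arc, which lies in $K_0$. By Carath\'eodory's theorem, $f$ extends continuously to $\overline S$ and to its two ends. Conformal invariance of harmonic measure gives $\Re f^{-1}(z_0)=t_0$. A vertical translation gives $f(t_0)=z_0$.
\end{proof}

\subsection{Products of factors}

\begin{proposition}\label{prop:models}
For $0\le k<n$ there is a model with $V=\sum_{l\le k}|z_l|^2$ and $\RR\supset\{0\}\times(0,1)$. For $1\le k\le n$, $m\ge2$ and $0<\varepsilon<1/2$, there is a model with $V=e^t|z_1^m-1|^2+\sum_{2\le l\le k}|z_l|^2$ and $\RR\supset\{0\}\times[\varepsilon,1-\varepsilon]$.
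\end{proposition}

\begin{proof}
Take a ball $B\supset\Delta^n$. In the first case set
\[
 \phi_j=\sum_{l\le k}|z_l|^2+\sum_{l>k}\psi_j(z_l).
\]
In the second, replace the term $|z_1|^2$ by the endpoint functions of Lemma~\ref{lem:branched}. Let $\RR$ consist of the points $(z,t)\in\Delta^n\times(0,1)$ with $(z_l,t)\in\RR_{\mathrm{col}}$ for all $l>k$, and also $(z_1,t)\in\RR_{\mathrm{br}}$ in the second case.

Fix $(z^0,t_0)\in\RR$ and $W$ as in \eqref{eq:model}. For $l>k$, let $f_l$ be a strip through $(z^0_l,t_0)$ given by Lemma~\ref{lem:strips}. For $z'\in\Delta^k$ define
\[
 W'(z',t)=\sup_{s\in\mathbb R}W\bigl(z',f_{k+1}(t+\ii s),\dots,f_n(t+\ii s),t\bigr).
\]
This function is continuous because the $f_l$ are uniformly continuous. As a function of $(z',\zeta)$, it is the supremum of the vertical translates of a plurisubharmonic function. Thus it is a subgeodesic. Since $\psi_j=0$ on $K_j$, its boundary values are bounded by the first $k$ terms of $\phi_j$.

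In the first case, convexity in $t$ gives $W'\le\sum_{l\le k}|z_l|^2$. In the second, fix $z_2,\dots,z_k$ and apply Lemma~\ref{lem:branched} in $z_1$. In both cases
\[
 W(z^0,t_0)\le W'(z_1^0,\dots,z_k^0,t_0)\le V(z^0,t_0).\qedhere
\]
\end{proof}

\section{Inserting a model}\label{sec:insertion}

Fix a regularized maximum $M(x,y)$. It is smooth, convex and nondecreasing in each variable, satisfies $M(x+c,y+c)=M(x,y)+c$ and $M\ge\max$, and equals $\max(x,y)$ when $|x-y|\ge1$. It preserves plurisubharmonicity and strict plurisubharmonicity. We will use the interpolation fact that a family bounded in $C^2$ and tending to zero in $C^0$ tends to zero in $C^{1,\alpha}$ for all $\alpha<1$.

\begin{proposition}\label{prop:insertion}
Let $u_0,u_1\in\HH_\omega$, and suppose that $u_1-u_0$ equals its minimum $c_0$ on a neighborhood of $p$. Fix a model. For small $r>0$ there are $u_0^r,u_1^r\in\HH_\omega$ such that:
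\begin{enumerate}
\item[(i)] the supports of $u_j^r-u_j$ shrink to $p$, and $u_j^r\to u_j$ in $C^{1,\alpha}$ for all $\alpha<1$, as $r\to0$;
\item[(ii)] in suitable coordinates centered at $p$, the weak geodesic joining $u_0^r,u_1^r$ is smooth on $\RR$, and its total form there is a positive constant multiple of $\ddc V$.
\end{enumerate}
\end{proposition}

\begin{proof}
After dilating the model and multiplying it by a constant, assume that $B$ is the unit ball $B_1$ and that $|V|,|\phi_j|\le1$ over $\overline B_3$. Choose coordinates $x$ at $p$ in which $\omega+\ddc u_0=\ddc\rho$ with $\rho=|x|^2+O(|x|^3)$. Put $z=x/r$ and $\rho_r(z)=r^{-2}\rho(rz)$. Then $\rho_r\to|z|^2$ smoothly on $\overline B_3$. Take $r$ so small that $\bigl|\rho_r-|z|^2\bigr|\le1$ and $u_1-u_0=c_0$ on this ball.

For a function $\phi$ with $|\phi|\le1$ on $\overline B_3$, set
\[
 E[\phi]=r^2\bigl(M(\rho_r,\phi+4)-\rho_r\bigr).
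\]
This vanishes where $|z|^2\ge7$, so it extends by zero to $X$. On $B_1$ it equals $r^2(\phi+4-\rho_r)$. Define $u_j^r=u_j+E[\phi_j]$. On $B_3$, the form $\omega+\ddc u_j^r$ has the strictly plurisubharmonic potential $r^2M(\rho_r,\phi_j+4)$, so $u_j^r\in\HH_\omega$. In the fixed coordinates $x$, the correction is $O(r^2)$ in $C^0$ and $O(1)$ in $C^2$. This proves (i).

Let $U$ join $u_0^r$ and $u_1^r$. The function $u_0+c_0t+E[V(\cdot,t)]$ is a subgeodesic on $X$. Its boundary values are at most $u_j^r$, because $V(\cdot,j)\le\phi_j$ and $u_0+c_0\le u_1$. It therefore lies below $U$. On $B_1\times[0,1]$ this says that
\[
 W:=\rho_r+r^{-2}(U-u_0-c_0t)-4\ge V.
\]
On the other hand, $W$ is a subgeodesic with boundary values $\phi_j$. By \eqref{eq:model}, $W=V$ on $\RR$. Since $\Omega_U=r^2\ddc W$, this proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ranks}]
Apply Proposition~\ref{prop:insertion} with $u_0=u_1=0$ to the models of Proposition~\ref{prop:models}. In case (b), put $H=e^{\zeta/2}(z_1^m-1)$. The total form is a multiple of $\ddc(|H|^2+|z_2|^2+\dots+|z_k|^2)$. The differentials $dH,dz_2,\dots,dz_k$ are independent, because $z_1^m-1$ has only simple zeros. Hence the total rank is $k$. The fiber form is obtained by fixing $t$.
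\end{proof}

The hypothesis on $u_1-u_0$ can always be arranged by a small perturbation.

\begin{lemma}\label{lem:flat}
For any $u_0,u_1\in\HH_\omega$ there are $u_1^\eta\in\HH_\omega$, converging to $u_1$ in $C^{1,\alpha}$ for all $\alpha<1$ as $\eta\downarrow0$, such that $u_1^\eta-u_0$ equals its minimum on a nonempty open set.
\end{lemma}

\begin{proof}
Put $c_0=\min(u_1-u_0)$ and $h=u_1-u_0-c_0\ge0$, and define
\[
 u_1^\eta=u_0+c_0+\eta M(h/\eta,2).
\]
This is a regularized maximum of $u_1$ and $u_0+c_0+2\eta$, so it lies in $\HH_\omega$. We have $u_1^\eta-u_0\ge c_0+2\eta$, with equality on $\{h<\eta\}$. The difference $u_1^\eta-u_1$ is $O(\eta)$ and is supported in $\{h\le3\eta\}$. Since $h$ is smooth and nonnegative, $|dh|^2\le Ch\le3C\eta$ on that set. The difference is therefore bounded in $C^2$.
\end{proof}

\section{Stability of degeneration}\label{sec:stability}

Fix $\kappa\ge1$ such that
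\begin{equation}\label{eq:curvature}
 \ddc\log|\xi|_\omega^2\ge-(\kappa-1)\,\omega
\end{equation}
on the holomorphic tangent bundle $TX$ minus its zero section. Such a constant exists because the curvature of $\omega$ is bounded.

\begin{proposition}\label{prop:slope}
Suppose that the weak geodesic $U$ joining two elements of $\HH_\omega$ is uniformly positive on $(a,b)\subset(0,1)$. Then, for $a<t<b$,
\begin{equation}\label{eq:slope}
 \omega\wedge\Omega_U^n\le
 \frac{e^{\kappa\osc U}}{(t-a)^2(b-t)^2}\,
 \ii\,d\zeta\wedge d\bar\zeta\wedge\Omega_U^n .
\end{equation}
\end{proposition}

\begin{proof}
We work on $X\times(a,b)\times(\mathbb R/2\pi\mathbb Z)$. Since $U\in C^{1,1}$, the closed current $T=\Omega_U^n$ has bounded coefficients, and all products can be computed pointwise almost everywhere. By uniform positivity and \eqref{eq:hcma}, the kernel of $\Omega_U$ is spanned almost everywhere by
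\[
 Z=\partial_\zeta+v,
\]
where $v$ is a bounded measurable section of $TX$. The measure $\mu=\ii\,d\zeta\wedge d\bar\zeta\wedge T$ is comparable to the volume measure, and every $2$-form $\beta$ satisfies
\begin{equation}\label{eq:wedge}
 \beta\wedge T=-\ii\,\beta(Z,\bar Z)\,\mu .
\end{equation}
In particular $\omega\wedge T=|v|^2\mu$, with the norm taken for $\omega$. We must bound $|v|$.

\emph{Step 1: $v\in W^{1,2}_{\mathrm{loc}}$.}
In a chart write $\Omega_U=\ddc\Psi$, and denote translation by a small $h\in\CC^{n+1}$ with a superscript. The form $\ddc\Psi^h$ annihilates $Z^h$, and $Z-Z^h=v-v^h$ is a spatial vector. Uniform positivity and \eqref{eq:wedge} give
\[
 \ddc\Psi^h\wedge T\ge c\,|v-v^h|^2\mu
\]
for some $c>0$. Also $\ddc\Psi^{-h}\wedge T\ge0$ and $\ddc\Psi\wedge T=0$. For a cutoff $\chi\ge0$, integration by parts yields
\[
 c\int\chi|v-v^h|^2\mu
 \le\int(\Psi^h+\Psi^{-h}-2\Psi)\,\ddc\chi\wedge T\le C|h|^2,
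\]
because $\Psi\in C^{1,1}$. This proves the claim.

\emph{Step 2: $\bar Zv=0$.}
If $f,g\in W^{1,2}_{\mathrm{loc}}$ and $f$ has compact support, then $\int df\wedge dg\wedge T=0$. This follows by smooth approximation, since $T$ is closed and bounded. By \eqref{eq:wedge},
\begin{equation}\label{eq:stokes}
 \int\bar Zf\,Zg\,\mu=0\qquad\text{whenever }\bar Zg=0 .
\end{equation}
Taking $g=\zeta$ and $g=z_l$ gives $\int\bar Zf\,\mu=0$ and $\int v^l\bar Zf\,\mu=0$. For a test function $\chi$, use $f=\chi v^l$ in the first identity and $f=\chi$ in the second. Subtraction gives $\int\chi\,\bar Zv^l\mu=0$. Thus $\bar Zv^l=0$ almost everywhere.

\emph{Step 3: integration by parts.}
Let $\sigma=(z,v)$ denote $v$ viewed as a map into $TX$. Its components $\sigma^l$ in holomorphic coordinates satisfy $\bar Z\sigma^l=0$. Let $\Phi$ be a smooth real function on $TX$, and let $f\in W^{1,2}\cap L^\infty$ have compact support in a chart. The chain rule gives
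\[
 Z(\Phi\circ\sigma)=\sum_l\Phi_l(\sigma)Z\sigma^l,\qquad
 \bar Z(\Phi_l\circ\sigma)=\sum_m\Phi_{l\bar m}(\sigma)\overline{Z\sigma^m}.
\]
Apply \eqref{eq:stokes} to $f\Phi_l(\sigma)$ and $\sigma^l$, and sum over $l$. We obtain
\begin{equation}\label{eq:levi}
 \int\bar Zf\,Z(\Phi\circ\sigma)\,\mu=-\int f\,\mathcal L\,\mu,\qquad
 \mathcal L=\sum_{l,m}\Phi_{l\bar m}(\sigma)Z\sigma^l\overline{Z\sigma^m}.
\end{equation}
The function $\mathcal L$ is independent of coordinates, so a partition of unity extends \eqref{eq:levi} to all compactly supported $f\in W^{1,2}\cap L^\infty$. For $g\in C^{1,1}$, Stokes' formula for $f\,\partial g\wedge T$ similarly gives
\begin{equation}\label{eq:parts}
 \int\bar Zf\,Zg\,\mu=-\int f\,\ddc g\wedge T .
\end{equation}

\emph{Step 4: the Ahlfors argument.}
Choose $\Phi$ equal to $\log|\xi|^2$ for $|\xi|\ge1/2$ and nonpositive for $|\xi|\le1$. Put $d=(t-a)(b-t)\le1$ and
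\[
 w=\Phi\circ\sigma-\kappa(U-\inf U)+2\log d,\qquad f=\max(w,0).
\]
On $\{w>0\}$ we have $|v|>1/d\ge1$. Since $v$ is bounded, $f$ has compact support, and $f\in W^{1,2}\cap L^\infty$. On the same set, \eqref{eq:curvature} gives $\mathcal L\ge-(\kappa-1)|v|^2$. Moreover,
\[
 \ddc U\wedge T=-|v|^2\mu,\qquad
 \ddc(2\log d)\wedge T=\tfrac12(\log d)''\mu\ge-\frac{\mu}{2d^2}.
\]
Equations \eqref{eq:levi} and \eqref{eq:parts} now imply
\[
 0\le\int|Zf|^2\mu=\int\bar Zf\,Zw\,\mu
 \le-\int f\Bigl(|v|^2-\frac1{2d^2}\Bigr)\mu .
\]
The expression in parentheses is positive where $f>0$, so $f=0$ almost everywhere. Hence $|v|^2\le e^{\kappa\osc U}/d^2$, which is \eqref{eq:slope}.
\end{proof}

\begin{corollary}\label{cor:stable}
Suppose that the weak geodesic joining $u_0,u_1\in\HH_\omega$ is smooth near $(p,t_0)$, and that at this point the total rank is $n$ and the fiber rank is $n-1$. Let $J\subset(0,1)$ be an open interval containing $t_0$. Then, for every pair in $\HH_\omega\times\HH_\omega$ sufficiently close to $(u_0,u_1)$ in $C^0$, the weak geodesic is not uniformly positive on $J$.
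\end{corollary}

\begin{proof}
Otherwise there are pairs converging uniformly to $(u_0,u_1)$ whose geodesics $U^l$ satisfy \eqref{eq:slope} on $J$. The envelope characterization gives $\|U^l-U\|_{C^0}\le\max_j\|u_j^l-u_j\|_{C^0}\to0$. Monge--Amp\`ere products are continuous under uniform convergence \cite[Proposition~2.3]{bedford-taylor}, so $U$ also satisfies \eqref{eq:slope}. By smoothness, the inequality holds at $(p,t_0)$. There the kernel of $\Omega_U$ is a spatial line. The left side is therefore positive and the right side is zero, a contradiction.
\end{proof}

In particular, the examples of \cite{guo-sheng} remain degenerate after any sufficiently small $C^0$ perturbation of their endpoints in $\HH_\omega$.

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Choose an integer $N\ge2/\varepsilon$ and put $J_l=((l-1)/N,l/N)$ for $1\le l\le N$. Every subinterval of $[0,1]$ of length $\varepsilon$ contains some $J_l$. Let $\mathcal D_\varepsilon$ be the $C^0$ interior of the set of pairs whose geodesic is not uniformly positive on any $J_l$.

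Given any pair, first apply Lemma~\ref{lem:flat}. Then use Proposition~\ref{prop:insertion} to insert the second model of Proposition~\ref{prop:models}, with $k=n$, $m=2$ and time interval $[1/(2N),1-1/(2N)]$. The resulting pair is as close as we wish to the given one in $C^{1,\alpha}$. Its geodesic satisfies the hypothesis of Corollary~\ref{cor:stable} at the midpoint of each $J_l$. The pair therefore belongs to $\mathcal D_\varepsilon$.
\end{proof}

\section{Positivity along $C^2$ geodesics}\label{sec:positivity}

Assume throughout this section that $U\in C^2(X\times[a,b])$. Write $\dot U=\partial_tU$, and put
\[
 G=\omega_t^n/\omega^n,\qquad \NN=\{(x,\zeta):a<t<b,\ G(x,t)>0\}.
\]
On $\NN$, the kernel of $\Omega_U$ is spanned by $\partial_\zeta+v$, with $v$ continuous. A \emph{leaf} is a holomorphic map $f$ from a planar domain to $X$ whose graph lies in $\NN$ and which satisfies $f'(\zeta)=v(f(\zeta),\zeta)$. We write $\Psi$ for a local potential $\rho+U$ of $\Omega_U$, where $\ddc\rho=\omega$ on a chart of $X$.

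\subsection{Existence of leaves}

\begin{lemma}\label{lem:leaves}
The field $v$ is locally Lipschitz in the spatial variable, locally uniformly in $\zeta$. Each point of $\NN$ lies on a unique germ of a leaf, defined on a disk of locally uniform radius. Along a leaf, $\Psi$ is harmonic, the coefficients of $\partial\Psi$ are holomorphic, and $\dot U$ is constant.
\end{lemma}

\begin{proof}
Center the coordinates at a point of $\NN$. Subtract the real part of a holomorphic quadratic polynomial from $\Psi$, make a linear change of $(z,\zeta)$ that preserves $\zeta$, and rescale. These operations preserve all the assertions except the last, to which we return at the end. Since $\Psi\in C^2$, they reduce us to
\[
 \Psi=|z|^2+E\quad\text{on }\overline B_2\times\{|\zeta|\le2\},
\]
with $\|E\|_{C^2}$ as small as we wish. Fix a cutoff $\chi(z)$ supported in $B_2$ and equal to one near $\overline B_1$, and put $e=\partial_z(\chi E)$. With $\delta=1/50$, we may assume that $|E|,|e|\le\delta$, that $e$ is $\delta$-Lipschitz in $(z,\zeta)$, and that $\Psi$ is convex in $z$.

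Let $\Pi$ be the orthogonal projection of $L^2(\partial\DD,\CC^n)$ onto the strictly positive frequencies, with normalized arc length. For $|x|\le1/10$, the equation
\begin{equation}\label{eq:bishop}
 f=x-\Pi\,\overline{e(f(\zeta),\zeta)}
\end{equation}
has a unique solution $f=f_x$ in $L^2$ by the contraction principle, and
\begin{equation}\label{eq:lipschitz}
 \|f_x-f_y\|_{L^2}\le2|x-y|.
\end{equation}
Let $f^\theta$ be the rotation of $f$ through the angle $\theta$. Since $\Pi$ commutes with rotations,
\[
 \|f^\theta-f\|_{L^2}\le\delta\|f^\theta-f\|_{L^2}+\delta|\theta|.
\]
Writing $f=x+\sum_{l\ge1}a_l\zeta^l$ and letting $\theta\to0$, we get $\sum l^2|a_l|^2\le4\delta^2$. Hence $\sum|a_l|\le3\delta$. Thus $f$ is holomorphic on $\DD$ and continuous on $\overline\DD$, with $f(0)=x$. By \eqref{eq:bishop}, the continuous function
\[
 q=\bar f+e(f,\zeta)=\Psi_z(f,\zeta)\qquad\text{on }\partial\DD
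\]
has no negative frequencies, so it also extends holomorphically. We have $|f|,|q|\le1/5$.

Let $h$ be the harmonic function on $\DD$ with boundary values $\Psi(f(\zeta),\zeta)$, and consider the pluriharmonic function
\[
 \ell(z,\zeta)=h(\zeta)+2\Re\sum_lq_l(\zeta)\bigl(z_l-f_l(\zeta)\bigr).
\]
For $|\zeta|=1$, convexity in $z$ gives $\ell\le\Psi$ on $\overline B_1$. For $|z|=1$,
\[
 \ell\le\tfrac1{25}+\delta+\tfrac{12}{25}<1-\delta\le\Psi .
\]
Since $(\ddc\Psi)^{n+1}=0$, the comparison principle gives $\ell\le\Psi$ on $B_1\times\DD$. On the graph of $f$, subharmonicity gives $\Psi\le h=\ell$. Thus $\Psi-\ell$ attains its minimum along this graph. It follows that $\Psi$ is harmonic along the graph and that $\partial\Psi=\partial\ell$ is holomorphic there. By semipositivity, the tangent of the graph lies in the kernel of $\ddc\Psi$. Hence $f$ is a leaf.

Now $v(x,0)=f_x'(0)$, so \eqref{eq:lipschitz} shows that $v(\cdot,0)$ is $2$-Lipschitz on $B_{1/10}$. The same construction applies to unit disks centered at any $\zeta_1\in\DD$. This proves the Lipschitz and existence statements. Uniqueness follows from uniqueness for ordinary differential equations along rays in the $\zeta$-plane. Finally, in the original coordinates $\Psi_\zeta=\dot U/2$ is both real and holomorphic along a leaf, so it is constant.
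\end{proof}

Uniform local existence and uniqueness give the following extension property.
\begin{enumerate}
\item[(E)] A leaf defined on a disk, whose graph is relatively compact in $\NN$, extends to a larger concentric disk.
\end{enumerate}
Indeed, choose local leaves on disks of a fixed radius centered at the points of the given disk. If two of these disks meet, their intersection is convex and meets the given disk. The two local leaves therefore agree on it.

\subsection{The volume form along a leaf}

\begin{lemma}\label{lem:schwarz}
Let $f$ be a leaf on $\{|\zeta-\zeta_0|<R\}$. Then $\log G(f(\zeta),\zeta)$ is smooth, and at $\zeta_0$,
\[
 0\le\partial_\zeta\partial_{\bar\zeta}\log G(f(\zeta),\zeta)-\Ric_\omega(v,\bar v)\le\frac n{R^2},
\]
where $\Ric_\omega(v,\bar v)=-\sum v^l\bar v^m\partial_l\partial_{\bar m}\log\det\omega$.
\end{lemma}

\begin{proof}
Fix $R'<R$ and work on $\{|\zeta-\zeta_0|<R'\}$. Choose coordinates centered at $f(\zeta_0)$ in which the fiber metric at that point is the identity. By Gr\"onwall's inequality along radii and (E), the leaves $f_x$ through $(x,\zeta_0)$ exist on this disk for small $x$, and stay within distance $C|x|$ of $f$.

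Let $y$ run through a real basis of $\CC^n$. By Montel's theorem, the quotients $(f_{\tau y}-f)/\tau$, taken in charts, converge along a sequence $\tau\downarrow0$ to a holomorphic section $\xi_y$ of $f^*TX$ with $\xi_y(\zeta_0)=y$. Extend $y\mapsto\xi_y$ real linearly. In a chart, the corresponding difference quotients of $\Psi_z(f_x,\zeta)$ are holomorphic by Lemma~\ref{lem:leaves}. Since $\Psi\in C^2$, they converge locally uniformly, and their limits
\[
 \eta_{y,l}=\sum_m\bigl(\Psi_{lm}\xi_y^m+\Psi_{l\bar m}\overline{\xi_y^m}\bigr)
\]
are holomorphic. Consequently
\[
 \sum_l\bigl(\xi_y^l\eta_{y',l}-\xi_{y'}^l\eta_{y,l}\bigr)
 =\sum_{l,m}\Psi_{l\bar m}\bigl(\xi_y^l\overline{\xi_{y'}^m}-\xi_{y'}^l\overline{\xi_y^m}\bigr)
\]
is holomorphic and purely imaginary, hence constant. This says that $y\mapsto\xi_y(\zeta)$ is a symplectic isomorphism from $\CC^n$ onto $(T_{f(\zeta)}X,\omega_t)$.

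Write $\xi_y=Py+Q\bar y$, where $P,Q:\CC^n\to f^*TX$ are complex linear and holomorphic in $\zeta$. In an $\omega_t$-unitary frame, the symplectic condition gives $PP^*-QQ^*=I$. Thus $P$ is invertible. The matrix $A=P^{-1}Q$ is independent of the frame and holomorphic in $\zeta$, and
\[
 I-AA^*=P^{-1}(P^{-1})^*>0,\qquad A(\zeta_0)=0 .
\]
Taking determinants, and using $|\det P|^2_{\omega_t}=G\,|\det P|^2_\omega$, we find
\[
 \log G=-\log|\det P|_\omega^2-\log\det(I-AA^*).
\]
This proves smoothness. At $\zeta_0$, the operator $\partial_\zeta\partial_{\bar\zeta}$ sends the first term to $\Ric_\omega(v,\bar v)$ and the second to $\operatorname{tr}(A'A'^*)$. Since $\|A\|<1$, the Schwarz lemma gives $\|A'(\zeta_0)\|\le1/R'$. Hence $0\le\operatorname{tr}(A'A'^*)\le n/R'^2$. Let $R'\uparrow R$.
\end{proof}

\subsection{Exclusion of zeros}

The upper bound in Lemma~\ref{lem:schwarz} requires leaves of a definite radius. We obtain them below the smallest value of $\dot U$ at which degeneration occurs.

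\begin{proof}[Proof of Theorem~\ref{thm:positivity}]
Choose $0<R<(b-a)/4$ such that $G>0$ for $t\in[a,a+2R]\cup[b-2R,b]$, and put $Y=X\times[a+2R,b-2R]$. Suppose that the compact set $\{G=0\}\subset X\times[a,b]$ is nonempty. Let $\lambda$ be the minimum of $\dot U$ on it. Then $G>0$ on $\{\dot U<\lambda\}$. We claim that there is $c>0$ with
\begin{equation}\label{eq:lower}
 G\ge c\qquad\text{on }\{\dot U<\lambda\}.
\end{equation}

The leaf through a point of $Y\cap\{\dot U<\lambda\}$ stays in a level set of $\dot U$. Over the closed disk of radius $R$ about that point, this level set is a compact subset of $\NN$. By (E), the leaf is defined on the open disk of radius $R$. Choose $C_0\ge0$ with $\Ric_\omega\le C_0\omega$, and put
\[
 w=\log G+C_0U-4nR^{-2}t^2 .
\]
Along leaves, $\partial_\zeta\partial_{\bar\zeta}U=-|v|^2_\omega$, because $\Psi$ is harmonic. Lemma~\ref{lem:schwarz} therefore gives
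\[
 \partial_\zeta\partial_{\bar\zeta}w\le nR^{-2}-2nR^{-2}<0
\]
along the leaf at every point of $Y\cap\{\dot U<\lambda\}$.

For $\lambda'<\lambda$, consider the minimum of $w$ on the compact set $Y\cap\{\dot U\le\lambda'\}$, if this set is nonempty. At a point with $a+2R<t<b-2R$, the germ of the leaf stays in the set, so the minimum cannot occur there. It occurs at $t=a+2R$ or $t=b-2R$, where $w$ has a lower bound independent of $\lambda'$. Since $G$ is also bounded below outside $Y$, this proves \eqref{eq:lower}.

Choose $(x,t_1)$ with $G=0$ and $\dot U=\lambda$. The function $\dot U(x,\cdot)$ is nondecreasing. Let $t_0\in[a,t_1]$ be the first time at which it equals $\lambda$. Either $t_0=a$, or $(x,t_0)$ lies in the closure of $\{\dot U<\lambda\}$. In both cases $G(x,t_0)>0$. Let $t_2\in(t_0,t_1]$ be the first zero of $G(x,\cdot)$ after $t_0$.

For $t_0<t<t_2$ we have $\partial_t^2U(x,t)=0$. By semipositivity, $\partial_\zeta$ lies in the kernel of $\Omega_U$ there, so $v=0$. Thus the constant map $x$ is a leaf over this strip. The lower bound in Lemma~\ref{lem:schwarz} shows that $\log G(x,\cdot)$ is convex on $(t_0,t_2)$. A convex function on a bounded interval is bounded below. This contradicts $G(x,t_2)=0$.
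\end{proof}

\section{Consequences for regularity and approximation}\label{sec:consequences}

Darvas and Lempert \cite{darvas-lempert} found geodesics that are not $C^2$, and Darvas \cite{darvas-morse} obtained further obstructions to smoothness. Part (i) below shows that failure of $C^2$ regularity holds on a $C^0$-open dense set. Part (ii) applies to the solutions of the nondegenerate Monge--Amp\`ere problems of \cite{chen}. It shows that the failure of a uniform fiber bound for these approximations, exhibited by an example in \cite[Corollary~1.2]{guo-sheng}, is generic in every dimension.

\begin{corollary}
Let $\mathcal D_\varepsilon$ be as in Theorem~\ref{thm:generic}, and let $U$ join a pair in $\mathcal D_\varepsilon$.
\begin{enumerate}
\item[(i)] The geodesic $U$ is not of class $C^2$ on $X\times[0,1]$.
\item[(ii)] Suppose that smooth subgeodesics $U_\delta$ converge uniformly to $U$ as $\delta\downarrow0$. For every interval $J\subset[0,1]$ of length $\varepsilon$, the infimum over $X\times J$ of the smallest eigenvalue of $\omega+\ddc_XU_\delta$ with respect to $\omega$ tends to zero.
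\item[(iii)] If $\omega$ is the curvature form of an ample line bundle, then $\mathcal D_\varepsilon$ contains pairs of Fubini--Study potentials induced by projective embeddings.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Theorem~\ref{thm:positivity}. If (ii) failed, a fixed positive lower bound would hold along a sequence $\delta\to0$. It would pass to the limit in the sense of currents and make $U$ uniformly positive on $J$. For (iii), Fubini--Study potentials are $C^0$-dense in $\HH_\omega$ \cite{tian}, and $\mathcal D_\varepsilon$ is nonempty and open.
\end{proof}

\section{Discussion}\label{sec:discussion}

The neighborhood in Theorem~\ref{thm:ranks}(a) must shrink as $t$ approaches $0$ or $1$. Indeed, $\omega_t^n$ converges weakly to a positive volume form at each end, so it cannot vanish on a fixed open set at all times. The regularity hypothesis of Theorem~\ref{thm:positivity} cannot be lowered to $C^{1,1}$, since every weak geodesic with smooth K\"ahler endpoints has that regularity.

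Three questions are not settled here. First, we do not know whether Theorem~\ref{thm:ranks}(b) holds on the whole interval $(0,1)$ for a single pair of endpoints. Our correction at the ramification point alters the model at times close to $0$ and $1$. Second, the density proof in Theorem~\ref{thm:generic} moves both endpoints, and we do not prove density when one of them is fixed. Third, the proof of Theorem~\ref{thm:positivity} uses continuity of the Hessian in the interior. We do not know whether a $C^{1,1}$ geodesic that is uniformly positive near both endpoints must be uniformly positive on $[0,1]$.

\end{document}
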